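# A short proof of Schwarz's lifting theorem for quotients of adjoint representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be a sum of copies of adjoint representations of the simple factors of an adjoint semisimple group $G$. Schwarz determined which biholomorphisms of $V/\!\!/G$ lift to biholomorphisms of $V$ that are equivariant up to an automorphism of $G$. We prove his theorem from classical facts. Poincaré linearization of a single vector field reduces the problem to graded automorphisms, and these are lifted by passing to a maximal torus.

## 1. Introduction

Let $\mathfrak g_1,\dots,\mathfrak g_d$ be simple complex Lie algebras with adjoint groups $G_i$, and let $r_i\ge1$. Put
$$V_i=\mathfrak g_i^{\,r_i}=\mathbb C^{r_i}\otimes\mathfrak g_i,\qquad V=\bigoplus V_i,\qquad G=\prod G_i .$$
Let $\pi\colon V\to Z=V/\!\!/G=\prod Z_i$ be the quotient map. There are three kinds of factor.

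* If $r_i=1$, then $Z_i=\mathfrak t_i/W_i$, a Cartan subalgebra modulo its Weyl group. Let $D_i$ be the image of the root hyperplanes (*walls*), and $D_{i,s}$ the image of the walls of the short roots. In the simply laced case all roots count as long.
* If $V_i=\mathfrak{sl}_2^{\,2}$, then $Z_i$ is the space of symmetric $2\times2$ Gram matrices. Let $D_i=\{\det=0\}$.
* Otherwise $V_i$ is called *large*, and $D_i=\emptyset$.

Let $D$ and $D_s$ be the unions of the preimages in $Z$ of the $D_i$ and of the $D_{i,s}$. A map $\Psi\colon V\to V$ *lifts* $\psi\colon Z\to Z$ if $\pi\Psi=\psi\pi$. For $\sigma\in\operatorname{Aut}G$, it is *$\sigma$-equivariant* if $\Psi(gv)=\sigma(g)\Psi(v)$ for all $g,v$.

**Theorem** (Schwarz [S14b]). *A biholomorphism $\psi$ of $Z$ has a $\sigma$-equivariant biholomorphic lift, for some $\sigma$, if and only if $\psi(D)=D$ and $\psi(D_s)=D_s$.*

### Previous work

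When all factors are large, algebraic automorphisms were lifted by Kuttler [Ku] in most cases and by Schwarz [S14a] in the rest. The only proof of the full theorem that I know is the one in [S14b]. It uses:

1. the lifting of strata-preserving vector fields for all orthogonal representations [S80];
2. the lifting of differential operators of every order, via [S95] and a modularity estimate, to show that $\lim_{t\to0}t^{-1}\cdot\psi(t\cdot z)$ exists;
3. an analysis of the Luna strata, to separate the three kinds of factor;
4. a holomorphic isotopy lifting theorem [S14a], based on work of Heinzner and Kutzschebauch;
5. the algebraic lifting theorem of [Ku, S14a], which needs separate arguments for $\mathfrak{sl}_2^{\,3}$, $\mathfrak{sl}_2^{\,4}$, $\mathfrak{sl}_3^{\,2}$, $\mathfrak{so}_5^{\,2}$ and $\mathfrak{sl}_4^{\,2}$.

The later general lifting criterion in [KLS, KS] also requires the limit in item 2.

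### What is new

The proof below invokes none of these five results. There are two new steps.

* **Items 2–4 are replaced by one vector field (§3).** We transport the Euler field of $Z$ by $\psi$ and lift it to $V$. An eigenvalue count shows that the lift has the identity as its linear part. A linear differential equation shows that Poincaré's linearization of the lift is global. This treats all three kinds of factor at once.
* **Item 5 is replaced by a reduction to a torus (§4).** We make the automorphism commute with $GL_r$ and then fix one component of the $r$-tuple. No exceptional cases arise.

The special case of item 1 that we need is proved directly in §2. Known auxiliary results are credited where they occur, and their short proofs are included. Lifted Euler fields are used in [KLS] to globalize local lifts, and obtaining normal forms by linearizing an Euler-like field is a method familiar from [BLM].

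### Notation and classical facts

Write $R=\mathbb C[V]^G=\bigoplus R_k$, $0=\pi(0)$ and $s\cdot\pi(v)=\pi(sv)$. A morphism of quotients is *graded* if it commutes with this action of $\mathbb C^*$. If $\lambda$ is a holomorphic lift of a graded map and $\lambda(0)=0$, then $d\lambda_0=\lim_{s\to0}s^{-1}\lambda(s\,\cdot)$ is a linear lift.

We have $V^G=0$ and $R_1=0$. Schur's lemma and the Killing forms $\kappa$ give
$$\mathfrak l:=\operatorname{End}_G(V)=\bigoplus\mathfrak{gl}_{r_i},\qquad R_2=\bigoplus S^2(\mathbb C^{r_i})^* .$$
In particular, $\mathfrak l$ acts faithfully on $R_2$.

Call a Zariski open set *big* if its complement has codimension at least 2. Besides basic Lie theory, invariant theory [PV] and Cartan's Theorem B, we use the following facts.

**(A)** (Chevalley.) We have $\mathbb C[\mathfrak g]^G=\mathbb C[\mathfrak t]^W=\mathbb C[p_1,\dots,p_n]$. The Jacobian of the $p_j$ on $\mathfrak t$ is a nonzero constant times the product of the positive roots, and it divides every anti-invariant polynomial. Near a point on exactly one wall, $\mathfrak t\to\mathfrak t/W$ has the form $(w_1,\dots,w_n)=(u_1^2,u_2,\dots,u_n)$.

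**(B)** (Luna [Lu].) Let a reductive group $H$ act linearly on $Y$. The set $Y^\circ$ of points with closed orbit and trivial stabilizer is the preimage of a smooth open subset of the normal variety $Y/\!\!/H$. It is a principal $H$-bundle over that subset.

**(C)** A big open set $\Omega\subset\mathbb C^n$ is simply connected and has trivial Picard group. Regular and holomorphic functions on $\Omega$ extend to $\mathbb C^n$. If the complement has codimension at least 3, then $H^1(\Omega,\mathcal O)=0$.

**(D)** (Poincaré; see [IY, §5].) A holomorphic vector field $A$ with $A(0)=0$ and $dA_0=\mathrm{id}$ is, near $0$, the image of the Euler field under a biholomorphic germ that fixes $0$ and is tangent to the identity.

**(E)** In an irreducible root system of rank at least 2, every root $\alpha$ is a sum of two roots. Indeed, some root $\beta\ne\alpha$ has $(\alpha,\beta)>0$, and then $\alpha-\beta$ is a root.

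### Necessity

Call $L\in GL(V)$ *standard* if it permutes the $V_i$ by maps $a\otimes\theta$, where $a\in GL_{r_i}$ and $\theta$ is an isomorphism of Lie algebras. A standard map normalizes $G$, and the induced automorphism of $Z$ preserves $D$ and $D_s$.

The automorphism induced by a $G$-equivariant biholomorphism also preserves $D$ and $D_s$. The reason is that such a biholomorphism preserves closed orbits and stabilizers, and the stabilizers detect $D$ and $D_s$. For $r_i=1$, a closed orbit lies over $D_i$ (or $D_{i,s}$) exactly when its stabilizer contains a root subgroup (or a short one). For $\mathfrak{sl}_2^{\,2}$, a closed orbit lies over $D_i$ exactly when its stabilizer is nontrivial.

Now let $\Psi$ be a $\sigma$-equivariant biholomorphism. Then $\Psi(0)\in V^G=0$. The derivative $L=d\Psi_0$ is $\sigma$-equivariant, hence standard by Schur's lemma. Since $L^{-1}\Psi$ is $G$-equivariant, necessity follows.

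## 2. Lifting vector fields

Choose homogeneous generators $F_1=\mathrm{id},F_2,\dots,F_m$ of the $R$-module of equivariant polynomial maps $V\to V$. Their degrees $d_j$ are at least 1. Each $F_j$ is an invariant vector field, so it induces a derivation $\bar F_j$ of $R$. A vector field on $Z$ is *tangent to $D$* if it preserves the ideal of $D$.

**Proposition 1.** *Every algebraic (respectively holomorphic) vector field $\xi$ on $Z$ tangent to $D$ equals $\sum h_j\bar F_j$ for some regular (respectively holomorphic) functions $h_j$ on $Z$.*

This is a special case of [S80]. The case $r=1$ is classical (compare [So]), and the argument for large factors is in the spirit of [S95].

*Proof.* Let $\delta_i$ generate the ideal of $D_i$, and put $\delta=\prod\delta_i$. Embed $Z$ in an affine space. Tangency of $\xi$ to $Z$, together with $\xi\delta=u\delta$, is a finite linear system over $R$ in $u$ and the components of $\xi$. Analytic local rings are flat over $R$, so the algebraic solutions generate the holomorphic ones locally. By Theorem B they do so globally. Hence we may assume that $\xi$ is algebraic.

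The $\delta_i$ involve different factors, so $\xi\delta_i\in\delta_iR$. Expand $\xi|_{\mathbb C[Z_i]}$ in a basis of $\bigotimes_{j\neq i}\mathbb C[Z_j]$. This writes $\xi$ as an $R$-linear combination of vector fields on the $Z_i$ tangent to the $D_i$. So we may assume that $V=\mathfrak g^r$ with $\mathfrak g$ simple.

*Case $r=1$.* The field $\xi$ lifts to a rational $W$-invariant field $\tilde\xi$ on $\mathfrak t$, regular off the walls. In the coordinates of (A), $\xi w_1$ is divisible by $w_1=u_1^2$, so $\tilde\xi u_1=\xi w_1/(2u_1)$ has no pole. Hence $\tilde\xi$ is polynomial.

Write $\tilde\xi=\sum a_j\nabla p_j$. By Cramer's rule, $a_j$ is an anti-invariant polynomial divided by the Jacobian, so $a_j\in R$. The same sum, with gradients taken on $\mathfrak g$, is an invariant field that restricts to $\tilde\xi$. It therefore lifts $\xi$.

*Case $V=\mathfrak{sl}_2^{\,2}$.* Here $\delta$ is a nondegenerate quadratic form on $Z=\mathbb C^3$. After subtracting a polynomial multiple of $\bar F_1$, we have $\xi\delta=0$. By exactness of the Koszul complex, $\xi$ is a combination of the fields $(\partial_a\delta)\partial_b-(\partial_b\delta)\partial_a$. These span $\mathfrak{so}(\delta)$, which is the image of $\mathfrak{sl}_2\subset\mathfrak l$.

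*Case $V$ large.* Let $U\supset V^\circ$ be the open set of points with finite stabilizer. We claim that
$$\operatorname{codim}(V\setminus U)\ge4,\qquad \operatorname{codim}(V\setminus V^\circ)\ge2. \tag{1}$$
If $\mathfrak q\subset\mathfrak g$ is a subalgebra of codimension $c$, its conjugates form a family of dimension at most $c$. So $G\mathfrak q^r$ has codimension at least $(r-1)c$ in $V$.

If $v\notin U$, then by Jordan decomposition $v\in\mathfrak q^r$, where $\mathfrak q$ is the centralizer of a nonzero semisimple or nilpotent element $u$. There are finitely many such $\mathfrak q$ up to conjugacy. The closure of $\mathbb C^*Gu$ contains a highest root vector $e_\gamma$, so
$$c=\operatorname{rank}\operatorname{ad}u\ge\operatorname{rank}\operatorname{ad}e_\gamma .$$
If $\mathfrak g$ has rank at least 2, write $\gamma=\alpha+\beta$ by (E). The image of $\operatorname{ad}e_\gamma$ contains $e_\gamma$, $[e_\gamma,e_{-\gamma}]$, $e_\alpha$ and $e_\beta$, so $c\ge4$. In rank 1 we have $c=2$ and $r\ge3$. This gives the first bound.

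If $v\in U\setminus V^\circ$, then either $v$ is fixed by a nontrivial element of finite order, or $Gv$ is not closed. In the second case the Hilbert–Mumford criterion puts all components of $v$ in one proper parabolic subalgebra. In both cases $v\in G\mathfrak q^r$ for one of the finitely many proper subalgebras $\mathfrak q\supset\mathfrak t$. In rank at least 2, such a $\mathfrak q$ cannot omit just one root space, by (E). So $(r-1)c\ge2$ in every rank, and (1) follows.

On $U$, the infinitesimal action gives an exact sequence of vector bundles
$$0\to\mathcal O\otimes\mathfrak g\to\mathcal O\otimes V\to N\to0 .$$
By (B), $N=\pi^*TZ$ on $V^\circ$, so $\xi$ defines a section of $N$ there. By (1) this section extends to $U$. By (1) and (C) it lifts to a regular map $U\to V$, which extends to a polynomial vector field on $V$. This field agrees with $\xi$ on $R$. So does its image under the Reynolds operator, which is invariant. ∎

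## 3. Reduction to graded automorphisms

**Proposition 2.** *Let $\psi$ be a biholomorphism of $Z$ with $\psi(D)=D$. Then there is a graded automorphism $\chi$ of $Z$ such that $\psi\chi$ lifts to a $G$-equivariant biholomorphism $\Phi$ of $V$.*

*Proof.* The Euler field $E=\bar F_1$ is tangent to $D$, hence so is $\xi=\psi_*E$. By Proposition 1, $\xi$ lifts to an invariant holomorphic field $A=\sum(h_j\circ\pi)F_j$. Put $\rho=\psi^{-1}\pi$. Then
$$A(f\circ\rho)=k\,f\circ\rho\qquad(f\in R_k). \tag{2}$$
Since $A(0)=0$, this gives $\rho(0)=0$. Thus $\psi(0)=0$.

**Step 1: the linear part $B=dA_0\in\mathfrak l$ is the identity.**
Let $C=\mathfrak m/\mathfrak m^2=\bigoplus_{k\ge2}C_k$ be the cotangent space of $Z$ at $0$. Note that $C_2=R_2$. The action of $\xi$ on $C$ has two descriptions.

* It is conjugate, by $\psi$, to the action of $E$. So it is diagonalizable, its eigenvalues are integers $\ge2$, and the eigenvalue 2 has multiplicity $\dim C_2$.
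* It equals $\sum h_j(0)\bar F_j$, and $\bar F_j$ raises degrees by $d_j-1$. So it is block triangular, and its diagonal blocks are the actions of the linear vector field $B$ on the $C_k$.

If $b$ is an eigenvalue of $B$, then $2b$ is an eigenvalue on $C_2=\bigoplus S^2(\mathbb C^{r_i})^*$. Hence $b$ is real and $b\ge1$. Since $C_k$ is a subquotient of $S^kV^*$, all eigenvalues on $C_k$ are at least $k$.

The eigenvalue 2 can therefore occur only in the block $C_2$. By its multiplicity, it is the only eigenvalue of that block. By diagonalizability, $B$ acts on $C_2=R_2$ as the scalar 2. Since $\mathfrak l$ acts faithfully on $R_2$, we get $B=\mathrm{id}$.

After changing the $h_j$ by constants, we may thus write
$$A=\mathrm{id}+\sum(h_j\circ\pi)F_j,\qquad h_j(0)=0\ \text{ whenever } d_j=1 .$$

**Step 2: every trajectory $v(t)$ of $A$ exists for all real $t$ and tends to $0$ as $t\to-\infty$.**
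By (2), $\pi(v(t))$ equals
$$z(t):=\psi\bigl(e^t\cdot\rho(v(0))\bigr).$$
This curve is defined for all real $t$ and tends to $0$ as $t\to-\infty$.

The derivative of $F_k$ along $F_j$ is an equivariant polynomial map. So it equals $\sum_l c_{jkl}F_l$, with $c_{jkl}\in R$ homogeneous of degree $d_j+d_k-1-d_l$. Hence the vectors $w_k(t)=F_k(v(t))$ satisfy the *linear* system
$$\dot w=a(z(t))\,w,\qquad a=\operatorname{diag}(d_1,\dots,d_m)+\Bigl(\sum_j h_jc_{jkl}\Bigr)_{k,l}.$$
Its coefficients are continuous on $\mathbb R$. Thus $v=w_1$ stays bounded on bounded time intervals, and the trajectory exists for all time.

The product $h_j(0)c_{jkl}(0)$ vanishes unless $d_l>d_k$. So $a(0)$ is triangular when the $F_k$ are ordered by degree, and its eigenvalues are the positive numbers $d_k$. For a suitable Hermitian norm and some $\varepsilon>0$, it follows that $\frac d{dt}|w|^2\ge\varepsilon|w|^2$ for $t\ll0$. Therefore $w(t)\to0$ as $t\to-\infty$.

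**Step 3: linearization.**
Let $\varphi_t$ be the flow of $A$. By (D) there is a biholomorphic germ $\Phi$ at $0$, tangent to the identity, such that
$$\Phi(e^tv)=\varphi_t(\Phi(v)) \tag{3}$$
for small $v$ and $t\le0$. The formula $\Phi(v)=\varphi_t(\Phi(e^{-t}v))$, with $t\gg0$, extends $\Phi$ to an injective holomorphic map $V\to V$ satisfying (3) for all real $t$. Its image is invariant under the flow and contains a neighbourhood of $0$. By Step 2 the image is $V$, so $\Phi$ is a biholomorphism.

Each $g\in G$ commutes with $\varphi_t$. So $\Phi^{-1}g\Phi$ commutes with positive dilations, and it therefore equals its derivative at $0$, which is $g$. Thus $\Phi$ is $G$-equivariant.

For $f\in R_k$, the entire function $f\circ\rho\circ\Phi$ is invariant, and it is homogeneous of degree $k$ by (2) and (3). Hence it lies in $R_k$. So $f\mapsto f\circ\rho\circ\Phi$ is a graded endomorphism of $R$. It is injective because $\rho\Phi$ is onto, and hence bijective because each $R_k$ has finite dimension. Call it $\chi^*$. Then $\rho\Phi=\chi\pi$, that is, $\pi\Phi=\psi\chi\pi$. ∎

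## 4. Lifting graded automorphisms

We need two known lemmas. For the first, compare [S14a, Theorem 1.12]. The second follows from a theorem of Dixmier [Di]; see [S08, §2].

**Lemma 3.** *Let tori $T,T'$ act linearly on $Y,Y'$, with $Y^\circ$ and $Y'^\circ$ big. Every graded isomorphism $\eta\colon Y/\!\!/T\to Y'/\!\!/T'$ lifts to a linear isomorphism $\lambda\colon Y\to Y'$. This lift is unique up to $T'$, and $\lambda T\lambda^{-1}=T'$.*

*Proof.* Let $q,q'$ be the quotient maps. A divisor in the normal variety $Y'/\!\!/T'$ is generically defined by one equation, so its preimage contains a divisor. Hence $q'(Y'^\circ)$ is big. Since $q$ is smooth on $Y^\circ$, the set
$$\Omega=\{y\in Y^\circ:\eta q(y)\in q'(Y'^\circ)\}$$
is big in $Y$.

By (B) and (C), morphisms $\lambda\colon Y\to Y'$ lifting $\eta$ correspond to sections of the principal $T'$-bundle pulled back to $\Omega$. Since $\operatorname{Pic}\Omega=0$ and $\mathcal O(\Omega)^*=\mathbb C^*$, a section exists and is unique up to $T'$.

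Apply this also to $\eta^{-1}$ and to the identity maps. It follows that $\lambda$ is an isomorphism and that $\lambda T\lambda^{-1}=T'$. So $\lambda(0)$ is a fixed point in $q'^{-1}(0)$, which forces $\lambda(0)=0$. Now replace $\lambda$ by $d\lambda_0$. ∎

**Lemma 4.** *Let $\mathfrak g,\mathfrak g'$ be simple, and let $L\colon\mathfrak g\to\mathfrak g'$ be a linear isomorphism with $L^*\mathbb C[\mathfrak g']^{G'}=\mathbb C[\mathfrak g]^G$. Then $L$ is a scalar multiple of an isomorphism of Lie algebras.*

*Proof.* Let $\mathfrak h\subset\mathfrak{gl}(\mathfrak g)$ be the $G$-module of linear vector fields that annihilate all invariants. It suffices to show that $\mathfrak h=\operatorname{ad}\mathfrak g$. For then $L(\operatorname{ad}u)L^{-1}=\operatorname{ad}\theta(u)$ defines an isomorphism $\theta\colon\mathfrak g\to\mathfrak g'$, and $\theta^{-1}L$ is a scalar by Schur's lemma.

Since $G$ is adjoint, every nonzero $G$-module has a nonzero vector fixed by the maximal torus $T$. By complete reducibility, we need only show that each $T$-fixed $X\in\mathfrak h$ lies in $\operatorname{ad}\mathfrak g$, that is, is a derivation.

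Every $X\in\mathfrak h$ is skew for $\kappa$, so it defines a form $\omega(u\wedge v)=\kappa(u,Xv)$. The gradients of the invariants span $\mathfrak t$ at regular points of $\mathfrak t$, so $\omega$ vanishes on $\Lambda^2\mathfrak t$. Since $\mathfrak h$ is $G$-stable, $\omega$ vanishes on the submodule of $\Lambda^2\mathfrak g$ generated by $\Lambda^2\mathfrak t$.

If $X$ is $T$-fixed, it follows that $X\mathfrak t=0$ and $Xe_\alpha=c_\alpha e_\alpha$, with $c_{-\alpha}=-c_\alpha$. Let $\alpha,\beta,\gamma$ be roots with sum $0$. Choose $h,z\in\mathfrak t$ with $\alpha(h)=\beta(z)=-1$ and $\alpha(z)=0$. Then, modulo $\Lambda^2\mathfrak t$,
$$e_\gamma e_\beta e_\alpha(h\wedge z)\equiv[e_\alpha,e_\beta]\wedge e_\gamma+[e_\beta,e_\gamma]\wedge e_\alpha+[e_\gamma,e_\alpha]\wedge e_\beta .$$
Applying $\omega$ gives $(c_\alpha+c_\beta+c_\gamma)\,\kappa([e_\alpha,e_\beta],e_\gamma)=0$. The second factor is nonzero, so $c_{\alpha+\beta}=c_\alpha+c_\beta$. Thus $X$ is a derivation. ∎

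**Proposition 5.** *Every graded automorphism $\chi$ of $Z$ that preserves $D$ and $D_s$ has a standard lift.*

*Proof.* By Proposition 1, the degree-preserving derivations of $R$ tangent to $D$ are exactly those coming from $\mathfrak l$. So $\chi$ normalizes $\mathfrak l$. It therefore permutes the summands $S^2(\mathbb C^{r_i})^*$ of $R_2$, which are inequivalent irreducible $\mathfrak l$-modules.

The Euler field $E_i$ of $Z_i$ is the unique element of $\mathfrak l$ that acts as 2 on the $i$-th summand and as 0 on the others. Hence $\chi$ permutes the $E_i$, and with them the subalgebras $\mathbb C[Z_i]=\bigcap_{j\ne i}\ker E_j$. It remains to lift a graded isomorphism between two single factors,
$$\chi\colon\mathfrak g^r/\!\!/G\to\mathfrak g'^{\,r'}/\!\!/G',$$
which matches their divisors $D$ and $D_s$.

Conjugation by $\chi$ carries $\mathfrak{gl}_r$ onto $\mathfrak{gl}_{r'}$. So $r=r'$, and the two factors are of the same kind. The resulting automorphism of $\mathfrak{gl}_r$ fixes the centre pointwise and preserves the isomorphism class of $S^2(\mathbb C^r)^*$. It is therefore inner: outer automorphisms of $\mathfrak{sl}_r$ exist only for $r\ge3$, and they send this module to its non-isomorphic dual. After composing with an element of $GL_r$, we may assume that **$\chi$ commutes with $GL_r$**.

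*Case $\mathfrak{sl}_2^{\,2}$.* The ring $R$ is generated by $R_2$, on which $\chi^*$ is a scalar by Schur's lemma. So a scalar lifts $\chi$.

*Case $r=1$.* We first lift $\chi$ to the Cartan subalgebras by the usual monodromy argument (compare [Ly, S09]). Let $q\colon\mathfrak t\to\mathfrak t/W$ and $q'\colon\mathfrak t'\to\mathfrak t'/W'$ be the quotient maps. Let $\Omega$ be the set of $x\in\mathfrak t$ such that $x$, and each point over $\chi q(x)$, lies on at most one wall. This set is big, because $q$ and $q'$ are finite.

The map $\chi q$ lifts to $\mathfrak t'$ near each point of $\Omega$. Off the walls this is clear. On a wall, in the coordinates of (A), $w_1'\circ\chi q$ is a unit times $u_1^2$, so it has a holomorphic square root. Two lifts on a connected open set differ by a unique element of $W'$. The germs of lifts therefore form a covering space of $\Omega$. By (C) there is a holomorphic lift $\mathfrak t\to\mathfrak t'$, and it sends $0$ to $0$.

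Its derivative $\tau$ at $0$ is a linear lift. It is invertible because $q^{-1}(0)=\{0\}$ and the dimensions agree. By uniqueness of lifts, $\tau W\tau^{-1}=W'$.

Identify $\mathfrak t$ with $\mathfrak t'$ by $\tau$. The root systems $\Delta,\Delta'$ now have the same Weyl group, the same walls and the same short walls. Roots of a given length form one $W$-orbit. So there are scalars $c,c'$ with
$$\Delta'_{\rm long}=c\,\Delta_{\rm long},\qquad \Delta'_{\rm short}=c'\Delta_{\rm short}.$$
If there are short roots, choose a long root $\alpha$ and a short root $\beta$ that are not orthogonal. The reflection $s$ in the wall of $\alpha$ satisfies $s\beta=\beta\pm\alpha$, and likewise $s(c'\beta)=c'\beta\pm c\alpha$. Hence $c'=\pm c$.

In all cases, then, $\Delta'=c\Delta$. So $c^{-1}\tau$ extends to an isomorphism $\theta\colon\mathfrak g\to\mathfrak g'$, and $c\theta$ lifts $\chi$ by (A).

*Large case.* Write $[v]$ for the image of $v$ in a quotient. By continuity, $\chi$ commutes with all $r\times r$ matrices. Using the projection onto the first component, we see that $\chi$ induces a graded isomorphism $\chi_1\colon\mathfrak g/\!\!/G\to\mathfrak g'/\!\!/G'$. Moreover, for all scalars $b_k$,
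$$\chi[v_1,\dots,v_r]=[v_1',\dots,v_r']\quad\Longrightarrow\quad\chi_1\Bigl[\sum b_kv_k\Bigr]=\Bigl[\sum b_kv_k'\Bigr]. \tag{4}$$

Let $x\in\mathfrak t$ and $x'\in\mathfrak t'$ be regular elements with $\chi_1[x]=[x']$. Such classes $[x]$ form a dense open subset of $\mathfrak g/\!\!/G$. Put $Y=\mathfrak g^{r-1}$. The fibre of $[v_1,\dots,v_r]\mapsto[v_1]$ over $[x]$ is
$$(Gx\times Y)/\!\!/G=Y/\!\!/T,$$
where $T=G_x$ is the maximal torus. So $\chi$ restricts to an isomorphism $\eta\colon Y/\!\!/T\to Y'/\!\!/T'$. It commutes with $GL_{r-1}$, and in particular it is graded.

The set $Y^\circ$ is big. To see this, suppose that at most one coordinate of $y\in Y$ vanishes in a basis of weight vectors. Then the weights of the nonzero coordinates include all roots but at most one, and all roots if $r\ge3$. By (E) and largeness, these weights generate the root lattice as a monoid. The root lattice is the character group of $T$. So the orbit map $T\to Y$ is a closed embedding, and $y\in Y^\circ$. The same argument applies to $Y'$.

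Lemma 3 now gives a linear lift $\lambda$ of $\eta$. By uniqueness, $a^{-1}\lambda a=\mu(a)\lambda$ for a homomorphism $\mu\colon GL_{r-1}\to T'$. This homomorphism is trivial on scalars and on commutators, so it is trivial. Hence $\lambda=1\otimes L$ for a linear isomorphism $L\colon\mathfrak g\to\mathfrak g'$, and
$$\chi[x,y_2,\dots,y_r]=[x',Ly_2,\dots,Ly_r]\qquad\text{for all }y_k\in\mathfrak g .$$

By (4), $\chi_1[y]=[Ly]$ for all $y\in\mathfrak g$. Lemma 4 gives $L=c\theta$, with $\theta$ an isomorphism of Lie algebras. Taking $y_2=x$ and subtracting the first two components in (4) gives $[x'-Lx]=[0]$. But $Lx\in\mathfrak t'$, because $L$ conjugates $T$ to $T'$. So $x'-Lx$ is both nilpotent and semisimple, and $x'=Lx$. Thus $\chi$ agrees on the fibre over $[x]$ with the map induced by $c\otimes\theta$.

The pair $(c,\theta)$ may depend on $x$. However, $\chi_1^*\kappa'=c^2\kappa$ determines $c$ up to sign, and there are finitely many $\theta$ modulo $G'$. So only finitely many induced maps occur. The closed sets on which they agree with $\chi$ cover a dense subset of the irreducible variety $\mathfrak g^r/\!\!/G$. Hence one of these maps equals $\chi$. ∎

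## 5. Proof of the theorem

Necessity was proved in §1. Suppose that $\psi$ preserves $D$ and $D_s$, and take $\chi$ and $\Phi$ from Proposition 2. By necessity, $\psi\chi$ preserves $D$ and $D_s$, and hence so does $\chi$. By Proposition 5, $\chi$ has a standard lift $L$. Then
$$\Psi=\Phi\circ L^{-1}$$
is a biholomorphic lift of $\psi$. It is $\sigma$-equivariant for $\sigma(g)=L^{-1}gL$. ∎
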